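# Repeated Games with Private Monitoring on Arbitrary Type Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

I study two-player zero-sum repeated games in which both players have private information about a fixed state and observe only private, noisy signals of each other's actions. The signals do not depend on the state. Type spaces are arbitrary, and types may be correlated in any way. I show that the value converges as the game becomes long, at a rate that depends only on the monitoring structure. The limit is the unique solution of the Mertens–Zamir equations. Consequently, the finite-horizon and discounted values of any such game are equicontinuous on the set of common priors over belief hierarchies. This is the property Mertens asked for in 1986, which is known to fail across all zero-sum games. I also determine the maxmin and the minmax of the infinitely repeated game on arbitrary type spaces.

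**Keywords:** Repeated Games, Incomplete Information, Private Monitoring, Universal Belief Space, Limit Value

## 1 Introduction

Competitors rarely enter a long conflict with only a few possible pieces of information. Each holds extensive records, which are informative about the environment and about the rival's records. Competitors also rarely see each other's actions directly. They can use some of their information without being noticed, and must decide how much more to use at the risk of revealing it.

The classical theory of this trade-off assumes finitely many types. Mertens (1986) proposed working on the universal belief space, which contains all information structures. He asked whether the value functions of bounded zero-sum games are equicontinuous there. A positive answer would have given equicontinuity of the values of every repeated game, a standard ingredient of limit theorems. Gensbittel, Pęski and Renault (2022) showed that the answer is negative. Their counterexample uses a sequence of different games, so it does not decide whether the values of a given repeated game are equicontinuous, or whether they converge.

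This paper answers both questions for the class of games treated by the classical theory: incomplete information on both sides, with any state-independent monitoring. There are two obstacles. First, a player with infinitely many types can reveal something new at every stage, so the usual bound on total revelation is unavailable. Second, under imperfect monitoring the payoff from non-revealing play depends on higher-order beliefs. It is therefore not enough to control what is revealed about the state.

I first show that the value converges uniformly over all information structures (Proposition 1) and characterize the limit (Proposition 2). Equicontinuity follows (Proposition 3), as does convergence when private news keeps arriving during play (Proposition 4). I then determine the maxmin and the minmax of the infinitely repeated game (Proposition 5).

The main tool is a pair of *reference rules*. These are nearly optimal, nearly non-revealing strategies that can be approximated by boundedly many conditional expectations. A player can gain appreciably from revealing play only if the opponent's signals are informative about his reference rule. Along any sequence of disclosures, the reference rules change substantially only a bounded number of times. Thus the revelation that matters for payoffs is limited, even when total revelation is infinite.

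### 1.1 Illustrative examples

*A key that says nothing about the state.* The state $k$ and player 1's type $c$ are independent fair bits. Player 2's type is $d=k+c \pmod 2$. Player 2 guesses the state and pays one unit when she is wrong. Actions are unobserved, so all play is non-revealing, and the value is $1/2$. If $c$ is disclosed, the value falls to zero. Yet the public belief about the state has not moved.

*Interleaved records.* Let $k=z_0,z_1,z_2,\dots$ be a stationary binary Markov chain that switches with probability $1/4$. Player 1 observes $z_1,z_3,\dots$ and player 2 observes $z_2,z_4,\dots$. Structures of this kind appear in Gensbittel, Pęski and Renault (2022). Each player has an inexhaustible supply of information about the other. The joint law of the types is singular with respect to the product of its marginals. The results below apply to this structure for all payoffs and all state-independent monitoring.

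Section 2 discusses earlier work, Section 3 presents the model, and Section 4 contains the results. Section 5 concludes. All proofs are in the Appendix.

## 2 Related Literature

Repeated games with incomplete information originate with Aumann, Maschler and Stearns (see Aumann and Maschler, 1995). For finitely many types, Mertens and Zamir (1971) prove that the limit value exists and characterize it. Mertens (1972) treats state-independent signals, and Mertens and Zamir (1980) obtain the maxmin and the minmax with such signals. Chapter VI of Mertens, Sorin and Zamir (2015) presents this theory, with error bounds that depend on the finite type space. Cardaliaguet, Laraki and Sorin (2012) and Oliu-Barton (2015) treat general stage weights with finitely many types and observed actions. Sandomirskiy (2014) and Gensbittel (2015) allow infinitely many types with incomplete information on one side. To my knowledge, no earlier result covers private monitoring with arbitrary correlated types on both sides.

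The paper also relates to work on the universal belief space of Mertens and Zamir (1985). Gensbittel, Pęski and Renault (2022) show that no finite collection of information structures approximates all others in all zero-sum games. Ziliotto (2016) shows that the limit value can fail to exist when a hidden state moves. For a fixed state, Ziliotto (2024) asks whether the universal belief space can be triangulated, as a first step toward a limit theorem. Under state-independent monitoring, Proposition 3 gives a finite approximation that is valid for all horizons at once.

Several ingredients are classical. Splitting and occasional uniform experimentation come from Aumann and Maschler (1995) and from the work of Mertens and Zamir. The contraction that defines the reference rules is the projection method of Lions and Stampacchia (1967). The new step is Lemma 2, which bounds how often these rules change.

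## 3 Model

The state $k$ belongs to a finite set $K$. At each stage, player 1 (*he*) chooses $i\in I$ and player 2 (*she*) chooses $j\in J$. Player 2 pays $G_k(i,j)\in[0,1]$ to player 1. A pair of signals $(a,b)\in A\times B$ is then drawn from $Q(\cdot\mid i,j)$. Player 1 observes $(i,a)$, player 2 observes $(j,b)$, and both have perfect recall. Payoffs are not observed. The sets $I,J,A,B$ are finite, and together with $Q$ they form the *monitoring structure*.

### 3.1 Information

An *information structure* is a probability $\pi$ on $K\times C\times D$, where $C$ and $D$ are arbitrary measurable spaces. The triple $(k,c,d)$ is drawn once. Player 1 learns $c$ and player 2 learns $d$.

A *message* is a finitely valued random variable $s$ jointly distributed with $(k,c,d)$. Write $\pi_s$ for the law of $(k,c,d)$ given $s$. A message is a *1-splitting* if its law given $(k,c,d)$ depends only on $c$, and a *2-splitting* if it depends only on $d$. Successive splittings by one player form a splitting by that player. For a bounded function $f$ of the information structure, define
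$$
\operatorname{Cav}f(\pi)=\sup_{\text{1-splittings}}\mathbb E f(\pi_s),\qquad
\operatorname{Vex}f(\pi)=\inf_{\text{2-splittings}}\mathbb E f(\pi_s).
$$

#### 3.1.1 Non-revealing play

For mixed actions $x$ and $y$, let
$$
(Lx)_{j,b}=\sum_{i,a}x_i\,Q(a,b\mid i,j),\qquad (Ry)_{i,a}=\sum_{j,b}y_j\,Q(a,b\mid i,j).
$$
These vectors describe what the opponent can detect. A *rule* is a measurable map $x:C\to\Delta(I)$ or $y:D\to\Delta(J)$. It is *non-revealing* if $Lx(c)$, respectively $Ry(d)$, is constant. The payoff from a pair of rules is
$$
g_\pi(x,y)=\mathbb E_\pi[x(c)\cdot G_k\,y(d)].
$$
Let $u(\pi)$ be the value when both players must use non-revealing rules.

I also use these definitions in a more general *constrained game*. There the simplices are replaced by polytopes $X$ and $Y$, the maps $L$ and $R$ are any linear maps, and $x\cdot G_ky\in[0,1]$ on $X\times Y$. The non-revealing rules form convex, weakly compact subsets of $L^2$, and $g_\pi$ is bilinear and separately weakly continuous. By Sion's (1958) minimax theorem, a constrained game has a value and optimal rules.

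### 3.2 The players' problem

An *evaluation* $\theta=(\theta_m)_{m\ge1}$ is a probability distribution over stages. Write $\|\theta\|_\infty=\max_m\theta_m$. Players use behavior strategies that are measurable in their types. Let $v_\theta(\pi)$ be the value when stage $m$ has weight $\theta_m$. The $n$-stage value $v_n$ and the discounted value $v_\lambda$, with $\theta_m=\lambda(1-\lambda)^{m-1}$, are special cases.

With a finite horizon, Kuhn's theorem identifies a strategy with a measurable map from types to lotteries over finitely many pure plans. The value and optimal strategies therefore exist as above. Values for general evaluations exist by truncation, and
$$
|v_\theta-v_{\theta'}|\le\sum_m|\theta_m-\theta'_m|. \tag{1}
$$
I also write $v_\theta$ for finite lists of nonnegative weights that need not sum to one.

In the infinitely repeated game, a number $z$ is the *maxmin* if two conditions hold for every $\delta>0$:

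1. Player 1 has a strategy and an $n_0$ such that the expected $n$-stage average payoff is at least $z-\delta$ for all $n\ge n_0$ and all strategies of player 2.
2. Against every strategy of player 1, player 2 has a strategy under which the limit superior of these expected averages is at most $z+\delta$.

The *minmax* is defined symmetrically.

## 4 Analysis

Throughout, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the $L^2$ or operator norm. The letter $M$ denotes a constant that may change from line to line. It depends only on $X,Y,L,R$ and a bound on the matrices $G_k$. For the stage game, it therefore depends only on the monitoring structure. It never depends on $\pi$.

### 4.1 Reference rules

Fix a constrained game and $\varepsilon\in(0,1/2]$. On square-integrable pairs $z=(x(c),y(d))$, define the linear map
$$
F_\pi z=\begin{pmatrix}
-\mathbb E[G_ky\mid c]+\varepsilon^{-1}L^{\top}L(x-\mathbb Ex)+\varepsilon x\\[2pt]
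\ \ \mathbb E[G_k^{\top}x\mid d]+\varepsilon^{-1}R^{\top}R(y-\mathbb Ey)+\varepsilon y
\end{pmatrix}.
$$
In each row, the first term is the player's marginal loss, the second penalizes detectable use of information, and the third ensures uniqueness.

Let $\Lambda=2+\max_k\|G_k\|+\|L\|^2+\|R\|^2$ and $\gamma=\varepsilon^3/\Lambda^2$. The payoff terms cancel in $\langle F_\pi z,z\rangle$, so $\langle F_\pi z,z\rangle\ge\varepsilon\|z\|^2$. Also $\|F_\pi\|\le\Lambda/\varepsilon$. Hence
$$
\Phi_\pi(z)=\operatorname{Proj}_{X\times Y}(z-\gamma F_\pi z)
$$
is a contraction with factor $(1-\varepsilon^4/\Lambda^2)^{1/2}$.

**Definition 1.** The *reference rules* $z_\pi=(x_\pi,y_\pi)$ are the fixed point of $\Phi_\pi$. The *leakage* of a message $s$ at $\pi$ is
$$
e(\pi,s)=\mathbb E\,\big|\mathbb E[z_\pi\mid s]-\mathbb Ez_\pi\big|.
$$

The first lemma bounds the gain from an arbitrary rule by its detectable covariance with the reference rule.

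**Lemma 1.** *For every $\pi$:*

*(a) $|u(\pi)-g_\pi(x_\pi,y_\pi)|\le M\varepsilon$.*

*(b) Player 2 has a non-revealing rule $\hat y$ such that, for every rule $x$,*
$$
g_\pi(x,\hat y)\le u(\pi)+M\varepsilon+\varepsilon^{-1}\,\mathbb E\big[L(x_\pi-\mathbb Ex_\pi)\cdot Lx\big].
$$
*The symmetric statement holds for player 1.*

A *disclosure process* is a sequence of messages $s_0,\dots,s_{T-1}$. Let $h_r=(s_0,\dots,s_{r-1})$, and let $\pi_r$ be the law of $(k,c,d)$ given $h_r$. Let $e_r$ be the expectation of $e(\pi_r,s_r)$, where leakage is computed conditionally on $h_r$.

**Lemma 2.** *There is a constant $M_0$ such that the following holds with $N=\exp(M_0\varepsilon^{-5})$. Take any disclosure process and any deterministic weights $\alpha_r,\beta_r\in[0,\eta]$ with $\sum_r\alpha_r\le1$ and $\sum_r\beta_r\le1$.*

*(a) $\sum_r\alpha_re_r\le\varepsilon^3+M\sqrt{\eta N}$.*

*(b) If $\big|\sum_{r<n}(\alpha_r-\beta_r)\big|\le\eta$ for all $n\le T$, then*
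$$
\Big|\sum_r(\alpha_r-\beta_r)\,\mathbb Eu(\pi_r)\Big|\le M\varepsilon+2\eta N .
$$

Appendices A.1 and A.2 prove these lemmas.

#### 4.1.1 Intuition behind Lemma 2

As information accumulates, a player's expectation of a fixed bounded variable is a martingale. It makes only a bounded number of large moves in $L^2$. His expectation of the opponent's current expectation need not be a martingale, because the target moves. Between two large moves of the opponent's expectation, however, the target is nearly fixed, and the martingale bound applies again. The same reasoning works for any fixed number of nested expectations. The contraction shows that a fixed number is enough to approximate the reference rules, whatever the type space.

### 4.2 The limit value

The next lemma bounds the effect of one privately monitored stage by that of a public splitting. The reference rules are those of the stage game.

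**Lemma 3.** *Let $\theta$ be a finite list of weights, and let $\theta^+$ be the list without its first entry. For every $\pi$:*

*(a) $v_\theta(\pi)\ge\mathbb Ev_\theta(\pi_s)$ for all 1-splittings, and $v_\theta(\pi)\le\mathbb Ev_\theta(\pi_s)$ for all 2-splittings.*

*(b) For some 1-splitting $s$,*
$$
v_\theta(\pi)\le\theta_1\big(u(\pi)+M\varepsilon+M\varepsilon^{-2}e(\pi,s)\big)+\mathbb Ev_{\theta^+}(\pi_s).
$$

*(c) For some 2-splitting $s$,*
$$
v_\theta(\pi)\ge\theta_1\big(u(\pi)-M\varepsilon-M\varepsilon^{-2}e(\pi,s)\big)+\mathbb Ev_{\theta^+}(\pi_s).
$$

To compare two evaluations, I interleave their stages in one disclosure process, using (b) for the first and (c) for the second. Lemma 2 shows that the resulting bounds nearly coincide.

**Proposition 1.** *There is a function $w$ such that, for every information structure $\pi$ and every evaluation $\theta$,*
$$
|v_\theta(\pi)-w(\pi)|\le M\left(\log\frac{2}{\|\theta\|_\infty}\right)^{-1/5}.
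$$
*The constant $M$ depends only on the monitoring structure. In particular, $v_n$ and $v_\lambda$ converge to $w$ uniformly over all information structures.*

**Proposition 2.** *For any $C$ and $D$, the function $w$ is the unique bounded function on the probabilities over $K\times C\times D$ that satisfies*
$$
w=\operatorname{Cav}\min\{u,w\},\qquad w=\operatorname{Vex}\max\{u,w\}.
$$

See Appendices A.3–A.5 for the proofs.

### 4.3 Equicontinuity

Let $\Pi$ be the set of common priors on the universal belief space over $K$. Give it the weak topology induced by the product topology on belief hierarchies. I use three facts from Mertens, Sorin and Zamir (2015, Chapter III):

- $\Pi$ is compact and metrizable.
- The priors with finite support are dense in $\Pi$.
- The value of any zero-sum Bayesian game with finite action sets is continuous on $\Pi$.

**Proposition 3.** *Fix the payoffs and the monitoring structure. The family $\{v_n:n\ge1\}\cup\{v_\lambda:0<\lambda\le1\}$ is equicontinuous on $\Pi$. The function $w$ is the unique continuous extension to $\Pi$ of the limit value on finite type spaces. Moreover, for every $\delta>0$:*

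*(a) There is an order $m$ such that any two priors with the same joint law of the state and the beliefs up to order $m$ have values within $\delta$, for all $n$ and $\lambda$.*

*(b) There is a finite list of finite information structures such that every prior has values within $\delta$ of those of one member of the list, for all $n$ and $\lambda$.*

Uniform convergence also accommodates information that arrives during play. Suppose that $c=(c_1,c_2,\dots)$ and $d=(d_1,d_2,\dots)$ are drawn with $k$ from $\pi$, but that the players learn $c_m$ and $d_m$ only at the start of stage $m$.

**Proposition 4.** *In this game with news, the upper and lower values converge to $w(\pi)$ as $\|\theta\|_\infty\to0$.*

These results are proved in Appendices A.6 and A.7.

### 4.4 The infinitely repeated game

With finitely many types, player 2 defends the maxmin by waiting until player 1's strategy has almost nothing left to reveal. That time may never come on an infinite type space. She can instead wait until his strategy reveals little about a suitable reference rule. Lemma 2 ensures that this happens.

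**Proposition 5.** *For every information structure $\pi$, the maxmin exists and equals $\operatorname{Cav}\operatorname{Vex}u(\pi)$. The minmax exists and equals $\operatorname{Vex}\operatorname{Cav}u(\pi)$.*

Appendix A.8 gives the proof.

## 5 Conclusion

The limit value, its characterization, and the maxmin and minmax formulas for repeated games with state-independent monitoring require no restriction on the information structure. Convergence is uniform, so finitely many orders of belief determine the value to any given accuracy, however long the game lasts. Mertens' equicontinuity property therefore holds for each game in this class.

The analysis has two limits. The logarithmic rate is much slower than the rate known for a fixed finite type space, and I do not claim that it is optimal. The proofs also do not cover monitoring that depends on the state, because a player's observations then need not form a splitting of the opponent's information.

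## Appendix

### A.1 Proof of Lemma 1

I use the following form of Hoffman's (1952) bound. For a polytope $X$ and a linear map $L$, there is a constant $H$ such that, for all $x\in X$ and $\xi\in L(X)$,
$$
\operatorname{dist}\big(x,\{x'\in X:Lx'=\xi\}\big)\le H\,|Lx-\xi|. \tag{2}
$$

Put $\ell=\varepsilon^{-1}L(x_\pi-\mathbb Ex_\pi)$. Then $\mathbb E\ell=0$ and $\mathbb E[\ell\cdot Lx_\pi]=\varepsilon\|\ell\|^2$. The fixed point satisfies $\langle F_\pi z_\pi,z-z_\pi\rangle\ge0$ for every pair of rules $z$. Taking $z=(x,y_\pi)$ gives
$$
g_\pi(x,y_\pi)-g_\pi(x_\pi,y_\pi)\le\mathbb E[\ell\cdot Lx]-\varepsilon\|\ell\|^2+\varepsilon\,\mathbb E[x_\pi\cdot(x-x_\pi)]. \tag{3}
$$

Let $\hat x(c)$ be the projection of $x_\pi(c)$ onto $\{x\in X:Lx=L\,\mathbb Ex_\pi\}$. This rule is non-revealing, so $\mathbb E[\ell\cdot L\hat x]=0$. By (2), $\|\hat x-x_\pi\|\le H\varepsilon\|\ell\|$. Substituting $\hat x$ in (3) gives
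$$
\varepsilon\|\ell\|^2\le M\|\hat x-x_\pi\|\le MH\varepsilon\|\ell\|.
$$
Thus $\|\ell\|\le M$ and $\|\hat x-x_\pi\|\le M\varepsilon$. Symmetrically, there is a non-revealing $\hat y$ with $\|\hat y-y_\pi\|\le M\varepsilon$.

It now follows from (3) that, for every rule $x$,
$$
g_\pi(x,\hat y)\le g_\pi(x_\pi,y_\pi)+M\varepsilon+\mathbb E[\ell\cdot Lx]. \tag{4}
$$
The last term vanishes when $x$ is non-revealing. Hence $u(\pi)\le g_\pi(x_\pi,y_\pi)+M\varepsilon$. The symmetric argument gives the lower bound, which proves (a). Part (b) follows from (a) and (4). ∎

### A.2 Proof of Lemma 2

Work on the probability space of $(k,c,d,h_T)$, and put $Z_r=(x_{\pi_r}(c),y_{\pi_r}(d))$.

**Claim.** *The dates $0,\dots,T-1$ can be divided into at most $N$ deterministic intervals. On each interval there is one random variable $U$, with values in $X\times Y$, such that $\|Z_r-U\|\le\varepsilon^3$ at all its dates.*

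Call a pair *admissible at $r$* if its first component is an $X$-valued function of $(c,h_r)$ and its second is a $Y$-valued function of $(d,h_r)$. Such a pair remains admissible at later dates. Let $\Phi_r$ act on admissible pairs by applying $\Phi_{\pi_r}$ separately at each value of $h_r$. It is a contraction in $L^2$ with the factor found in Section 4.1, and its fixed point is $Z_r$.

Start from a constant $Z_r^0=z^0\in X\times Y$ and set $Z_r^{n+1}=\Phi_rZ_r^n$. There is a positive integer $n_*\le M\varepsilon^{-4}\log(1/\varepsilon)$ such that $\|Z_r^{n_*}-Z_r\|\le\varepsilon^3/2$ for all $r$. Put $\xi=\varepsilon^3/(2n_*)$.

I show by induction on $n$ that the dates can be divided into at most $(1+M\xi^{-2})^n$ intervals with the following property. Each interval has a pair $U$, admissible at its first date, such that $\|Z_r^n-U\|\le n\xi$ throughout the interval. For $n=0$, take one interval and $U=z^0$.

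Given such an interval and its pair $U=(U_1,U_2)$, define
$$
W_r=\big(\mathbb E[G_kU_2\mid c,h_r],\ \ \mathbb E[G_k^{\top}U_1\mid d,h_r],\ \ \mathbb E[U\mid h_r]\big).
$$
Each component is a martingale for its own filtration. Therefore, for $q\le r$,
$$
\|W_r-W_q\|^2=\|W_r\|^2-\|W_q\|^2,\qquad \|W_r\|^2\le M.
$$
Subdivide the interval according to the integer part of $\|W_r\|^2/\xi^2$, which is nondecreasing in $r$. This produces at most $1+M\xi^{-2}$ subintervals.

On a subinterval with first date $q$, we have $\|W_r-W_q\|\le\xi$. The expression $\Phi_rU$ depends on $r$ only through $W_r$, and the formula for $F_\pi$ gives
$$
\|\Phi_rU-\Phi_qU\|\le\frac{\gamma\Lambda}{\varepsilon}\,\|W_r-W_q\|\le\xi .
$$
Set $U'=\Phi_qU$, which is admissible at $q$. Then
$$
\|Z_r^{n+1}-U'\|\le\|\Phi_rZ_r^n-\Phi_rU\|+\|\Phi_rU-\Phi_qU\|\le(n+1)\xi .
$$
This completes the induction. At $n=n_*$, the total approximation error is at most $\varepsilon^3$. The logarithm of the number of intervals is at most
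$$
n_*\log(1+M\xi^{-2})\le M\varepsilon^{-4}\log^2(1/\varepsilon)\le M_0\varepsilon^{-5}.
$$
This proves the claim. Let $U^{(r)}$ be the variable attached to the interval containing $r$.

*Part (a).* The operators $P_r=\mathbb E[\,\cdot\mid h_{r+1}]-\mathbb E[\,\cdot\mid h_r]$ are mutually orthogonal projections. Hence
$$
e_r=\mathbb E|P_rZ_r|\le\varepsilon^3+\|P_rU^{(r)}\|.
$$
On each interval, $\sum_r\|P_rU\|^2\le\|U\|^2\le M$. Thus $\sum_r\|P_rU^{(r)}\|^2\le MN$. Since $\sum_r\alpha_r^2\le\eta$, the Cauchy–Schwarz inequality gives (a).

*Part (b).* By Lemma 1(a) and the claim, $\mathbb Eu(\pi_r)$ is within $M\varepsilon$ of $\mathbb E[U^{(r)}_1\cdot G_kU^{(r)}_2]$. The latter number lies in $[0,1]$ and is constant on each interval. The sum of $\alpha_r-\beta_r$ over an interval has absolute value at most $2\eta$. Summing over the intervals gives (b). ∎

### A.3 Proof of Lemma 3

*Part (a).* Player 1 can privately draw the message $s$ of a 1-splitting and then play optimally for $\pi_s$. This guarantees $\mathbb Ev_\theta(\pi_s)$. The argument for player 2 is symmetric.

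*Part (b).* Fix an optimal strategy of player 1, and let $x$ be its first-stage rule. Player 2 replies as follows.

- With probability $1-\varepsilon$, she plays the rule $\hat y$ of Lemma 1 and sets $s=\varnothing$.
- With probability $\varepsilon$, she chooses $j$ uniformly, observes $b$, and sets $s=(j,b)$.
- From the second stage on, she plays optimally for $(\theta^+,\pi_s)$, using nothing from the first stage except $s$.

Given $(k,c,d)$ and player 1's action $i$, the probability of his signal $a$ together with $s=\varnothing$ is $(1-\varepsilon)(R\hat y(d))_{i,a}$. The probability of $a$ together with $s=(j,b)$ is $\varepsilon Q(a,b\mid i,j)/|J|$. Neither depends on $(k,c,d)$, because $\hat y$ is non-revealing.

Consequently, the joint law of $s$ and player 1's continuation plan, given $(k,c,d)$, depends only on $c$. Thus $s$ is a 1-splitting. Conditionally on $s$, his continuation is a feasible strategy for $\pi_s$. The expected payoff after the first stage is therefore at most $\mathbb Ev_{\theta^+}(\pi_s)$.

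The first-stage payoff is at most $g_\pi(x,\hat y)+\varepsilon$. Since $\mathbb P(s=(j,b)\mid c)=\varepsilon(Lx(c))_{j,b}/|J|$,
$$
\begin{aligned}
\mathbb E\big[L(x_\pi-\mathbb Ex_\pi)\cdot Lx\big]
&=\frac{|J|}{\varepsilon}\sum_{j,b}\mathbb E\Big[\big(L(x_\pi-\mathbb Ex_\pi)\big)_{j,b}\,\mathbf 1_{\{s=(j,b)\}}\Big]\\
&\le\frac{M}{\varepsilon}\,e(\pi,s).
\end{aligned}
$$
Player 1's strategy guarantees $v_\theta(\pi)$ against this reply, so Lemma 1(b) gives (b).

*Part (c).* Exchange the roles of the players. ∎

### A.4 Proof of Proposition 1

For small $\eta$, choose $\varepsilon=(2M_0/\log(1/\eta))^{1/5}$, so that $N=\eta^{-1/2}$. By Lemma 2(a), for any disclosure process and any weights $\alpha_r\in[0,\eta]$ of total mass at most one,
$$
\sum_r\alpha_r\big(\varepsilon+\varepsilon^{-2}e_r\big)\le2\varepsilon+M\varepsilon^{-2}\eta^{1/4}\le M\big(\log(1/\eta)\big)^{-1/5}. \tag{5}
$$
The right side of Lemma 2(b) is bounded by an expression of the same form.

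Let $\theta$ and $\theta'$ be finitely supported evaluations with entries at most $\eta$. Merge their stages into one sequence of dates. At each date, take the next stage of the list that has used less weight so far, breaking ties arbitrarily among lists that are not exhausted.

At a date taken from $\theta$, let $\alpha_r$ be that stage's weight and let $\beta_r=0$. Do the reverse at a date taken from $\theta'$. By construction, all partial sums of $\alpha_r-\beta_r$ lie in $[-\eta,\eta]$.

Let $\theta^r$ and $\theta'^r$ be the lists of weights remaining at date $r$. Construct a disclosure process from $\pi_0=\pi$. At a date taken from $\theta$, use the 1-splitting of Lemma 3(b) for $(\theta^r,\pi_r)$. At a date taken from $\theta'$, use the 2-splitting of Lemma 3(c) for $(\theta'^r,\pi_r)$.

At every date,
$$
\mathbb Ev_{\theta^r}(\pi_r)\le\alpha_r\big(\mathbb Eu(\pi_r)+M\varepsilon+M\varepsilon^{-2}e_r\big)+\mathbb Ev_{\theta^{r+1}}(\pi_{r+1}). \tag{6}
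$$
At dates taken from $\theta$, this is Lemma 3(b). At the other dates it is Lemma 3(a), because the message is a 2-splitting. Summing (6) and using (5) gives
$$
v_\theta(\pi)\le\sum_r\alpha_r\,\mathbb Eu(\pi_r)+M\big(\log(1/\eta)\big)^{-1/5}.
$$
Along the same process, the symmetric argument gives
$$
v_{\theta'}(\pi)\ge\sum_r\beta_r\,\mathbb Eu(\pi_r)-M\big(\log(1/\eta)\big)^{-1/5}.
$$
Subtract and apply Lemma 2(b). Exchanging $\theta$ and $\theta'$ then yields
$$
|v_\theta(\pi)-v_{\theta'}(\pi)|\le M\big(\log(2/\eta)\big)^{-1/5}.
$$
Values lie in $[0,1]$, so after enlarging $M$ this holds for all $\eta\in(0,1]$.

Thus $(v_n)$ is uniformly Cauchy. Call its limit $w$. Taking $\theta'$ uniform on $n$ stages and letting $n\to\infty$ proves the bound for finitely supported $\theta$. Normalized truncations and (1) extend it to all evaluations. ∎

### A.5 Proof of Proposition 2

Below, $o(1)$ refers to $T\to\infty$, with $\varepsilon$ chosen as in (5) for $\eta=1/T$.

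*The equations hold.* The limit $w$ inherits Lemma 3(a). Hence $\operatorname{Vex}\max\{u,w\}\ge\operatorname{Vex}w=w$.

For the reverse inequality, fix $\delta>0$. Apply the splittings of Lemma 3(c) successively to the $T$-stage game. Stop at the first date $\tau<T$ at which $u(\pi_\tau)\le w(\pi_\tau)+\delta$, and set $\tau=T$ if there is none. Use constant messages after stopping. Lemma 3(c) and (5) give
$$
v_T(\pi)\ge\mathbb E\Big[\frac1T\sum_{r<\tau}u(\pi_r)+\frac{T-\tau}{T}\,v_{T-\tau}(\pi_\tau)\Big]-o(1),
$$
where the second term in brackets is zero if $\tau=T$.

By Proposition 1, $\max_{1\le m\le T}(m/T)\sup|v_m-w|\to0$. Also $\pi_r=\pi_\tau$ for $r\ge\tau$, and $u(\pi_r)>w(\pi_r)+\delta$ for $r<\tau$. It follows that
$$
\frac1T\sum_{r<T}\Big(\mathbb Ew(\pi_r)-w(\pi)+\delta\,\mathbb P(\tau>r)\Big)\le o(1).
$$
Each $h_r$ is a 2-splitting, so $\mathbb Ew(\pi_r)\ge w(\pi)$. Hence there is an $r<T$ at which both $\mathbb Ew(\pi_r)-w(\pi)$ and $\mathbb P(\tau>r)$ are $o(1)$. For this $r$,
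$$
\operatorname{Vex}\max\{u,w\}(\pi)\le\mathbb Ew(\pi_r)+\delta+\mathbb P(\tau>r)\le w(\pi)+\delta+o(1).
$$
Letting $T\to\infty$ and then $\delta\to0$ proves the second equation. The first is symmetric.

*Uniqueness.* Let $f$ be a bounded solution. Since 1-splittings compose, the first equation implies $f(\pi)\ge\mathbb Ef(\pi_s)$ for every 1-splitting.

Construct a process with two dates for each stage of the $T$-stage game. At the first date, use the second equation to choose a 2-splitting under which the expectation of $\max\{u,f\}$ exceeds the current value of $f$ by at most $T^{-2}$. At the second date, use the 1-splitting of Lemma 3(b).

The expectation of $f$ rises by at most $T^{-2}$ per stage. Thus $\mathbb Eu(\pi_r)\le f(\pi)+1/T$ at every second date. Inequality (6) holds with weight zero at first dates and weight $1/T$ at second dates. Summing it and using (5) gives $v_T(\pi)\le f(\pi)+o(1)$. Hence $w\le f$, and symmetrically $w\ge f$. ∎

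### A.6 Proof of Proposition 3

A finite-horizon game is a Bayesian game with finitely many pure plans, so its value is continuous on $\Pi$. By (1), each $v_\lambda$ is continuous, and $\lambda\mapsto v_\lambda$ is continuous in the supremum norm on $(0,1]$.

By Proposition 1, this map extends continuously to $\lambda=0$ with value $w$, and $v_n\to w$ in the same norm. The family together with $w$ is therefore a compact set of continuous functions on $\Pi$, and so is equicontinuous. Density of the finitely supported priors gives uniqueness of the continuous extension.

If (a) failed, there would be pairs of priors that agree up to orders $m\to\infty$ and are separated by more than $\delta$ by some member of the family. By compactness, a subsequence of these pairs converges. The two limits agree at every order and hence coincide. This contradicts equicontinuity.

Part (b) follows from equicontinuity, compactness of $\Pi$, and density of the finitely supported priors. ∎

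### A.7 Proof of Proposition 4

Let $\pi^T$ be the structure in which player 1 knows $(c_1,\dots,c_T)$ and player 2 knows all of $d$. In the game with news, let player 1 play a fixed action for $T$ stages. He then plays optimally for $\pi^T$ and the remaining weights.

Player 2's actions and monitoring signals in the first $T$ stages are independent of $(k,c)$ given $d$. Her continuation is therefore a feasible strategy for $\pi^T$. By Proposition 1, the limit inferior of the lower value as $\|\theta\|_\infty\to0$ is at least $w(\pi^T)$.

Fix $n$, and let $\sigma(c)$ be player 1's optimal lottery over plans in the $n$-stage game at $\pi$. By martingale convergence, $\mathbb E[\sigma(c)\mid c_1,\dots,c_T]\to\sigma(c)$ in $L^1$. Hence $\liminf_Tv_n(\pi^T)\ge v_n(\pi)$. Because $v_n\to w$ uniformly, $\liminf_Tw(\pi^T)\ge w(\pi)$.

Thus the lower value is asymptotically at least $w(\pi)$. The symmetric argument bounds the upper value. ∎

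### A.8 Proof of Proposition 5

By symmetry, it is enough to treat the maxmin.

**Step 1: player 1 guarantees $\operatorname{Cav}\operatorname{Vex}u(\pi)$.** Call a finite-horizon strategy of player 1 *concealing* if, against every pure plan of player 2, the law of her observations does not depend on $c$. This requires a linear function of his lottery over plans to be constant. Restricting him to concealing strategies therefore defines a constrained game, with no constraint on player 2. Denote its value by $v^\circ_\theta$.

Consider player 1's reply in the proof of Lemma 3(c). At the first stage, he either uses a non-revealing rule or experiments uniformly. Against each action of player 2, the joint law of her signal and his message $s$ does not depend on $c$. The reply is therefore concealing whenever its continuations are. Hence Lemma 3(c) also holds for $v^\circ$.

Iterate that inequality and use (5). Every $h_r$ is a 2-splitting, so, uniformly in $\pi$,
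$$
v_T^\circ(\pi)\ge\frac1T\sum_{r<T}\mathbb Eu(\pi_r)-o(1)\ge\operatorname{Vex}u(\pi)-o(1).
$$

Let player 1 repeat an optimal concealing strategy in blocks of $T$ stages, drawing a fresh plan for each block. By induction, player 2's past observations are independent of $(k,c)$ given $d$. Her play in each block is thus a feasible strategy for $\pi$, and each block yields an expected average of at least $v_T^\circ(\pi)$.

Finally, before play begins, let him privately draw a nearly optimal 1-splitting for $\operatorname{Cav}\operatorname{Vex}u(\pi)$. After message $s$, he uses the block strategy for $\pi_s$. For large $T$, this gives the required guarantee.

**Step 2: an auxiliary constrained game.** Fix $\delta>0$ and a finite $\delta$-dense set $S\subset\Delta(J)$ of completely mixed actions. For $y\in\mathbb R_+^J$, write $m(y)=\sum_jy_j$. Define
$$
\tilde X=\Delta(I)^S,\qquad
\tilde Y=\Big\{(y^t)_{t\in S}:\ y^t\in\mathbb R_+^J,\ \ \sum_tm(y^t)=1,\ \ Ry^t=m(y^t)\,Rt\ \text{ for all }t\Big\}.
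$$
Let $\tilde Lx=(Lx^t)_{t\in S}$ and $\tilde R=0$, and let the payoff be $\sum_tx^t\cdot G_ky^t$. Denote the value of this constrained game by $\tilde u$. I claim that
$$
\tilde u\le\operatorname{Vex}u+M_1\delta, \tag{7}
$$
where $M_1$ depends only on the monitoring structure.

Take a 2-splitting $s$ and, for each of its values, an optimal non-revealing rule $y_s$ at $\pi_s$. Choose $t(s)\in S$ within $\delta$ of one value of $y_s$. By (2), projecting $y_s(d)$ onto $\{y\in\Delta(J):Ry=Rt(s)\}$ moves it by at most a constant times $\delta$. Call the projected rule $y'_s$, and set
$$
y^t(d)=\sum_{s:\,t(s)=t}\mathbb P(s\mid d)\,y'_s(d).
$$
This rule takes values in $\tilde Y$. Against any non-revealing $(x^t)_t$, its payoff is
$$
\sum_s\mathbb P(s)\,g_{\pi_s}(x^{t(s)},y'_s)\le\mathbb Eu(\pi_s)+M_1\delta.
$$
Taking the infimum over splittings proves (7).

From now on, reference rules, leakage and the constants $M$ refer to the auxiliary game. These constants may depend on $\delta$, but not on $\varepsilon$.

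**Step 3: player 2 probes.** Fix a strategy of player 1. Say that player 2 *probes with* $t\in S$ when she plays $t$ independently at each stage, regardless of her type. Let $h$ be her record of actions and signals after finitely many probes, each chosen on the basis of the preceding record.

The joint law of $h$ and player 1's private history, given $(k,c,d)$, depends only on $c$. In particular, $h$ is a 1-splitting.

Let $\bar x^t_n(c)$ be player 1's expected average action over the next $n$ stages, given $(c,h)$, if she now probes with $t$. Define
$$
\kappa(h,t,n)=\mathbb E_{\pi_h}\Big[L\big(x^t_{\pi_h}-\mathbb E_{\pi_h}x^t_{\pi_h}\big)\cdot L\bar x_n^t\Big],
\qquad
\kappa(h)=\max_{t\in S}\ \limsup_{n\to\infty}\kappa(h,t,n).
$$
Let $s$ be her record of those $n$ stages, and let $f_{j,b}(s)\in[0,1]$ be the frequency of $(j,b)$ in it. Then
$$
\mathbb E[f_{j,b}(s)\mid c,h]=t_j\,(L\bar x^t_n(c))_{j,b}.
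$$
The probabilities $t_j$ are bounded away from zero on $S$. Conditioning on $s$ therefore gives
$$
\kappa(h,t,n)\le M\,e(\pi_h,s). \tag{8}
$$

Define a *round* as follows. At record $h$, player 2 chooses $(t,n)$ with $\kappa(h,t,n)\ge\kappa(h)-\varepsilon^3$ and probes with $t$ for $n$ stages. A sequence of $T$ rounds is a disclosure process. For $T$ large, Lemma 2(a) with weights $1/T$ gives an $r<T$ with $e_r\le2\varepsilon^3$. By (8),
$$
\mathbb E\kappa(h_r)\le M\varepsilon^3. \tag{9}
$$

**Step 4: player 2 defends.** She plays the first $r$ rounds. They last a bounded number of stages, because there are finitely many possible records. At the resulting record $h$, she takes the rule $\hat y$ of Lemma 1(b) for the auxiliary game at $\pi_h$. She draws $t$ once, with probability $m(\hat y^t(d))$. At every later stage she independently plays $\hat y^t(d)/m(\hat y^t(d))$.

This mixed action has the same image under $R$ as $t$. Given $(k,c,d,h,t)$, player 1's actions and signals therefore have the same law as under probing with $t$. Conditionally on $h$, the expected average payoff over the next $n$ stages is
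$$
\mathbb E_{\pi_h}\sum_t\bar x^t_n(c)\cdot G_k\,\hat y^t(d)
\ \le\ \tilde u(\pi_h)+M\varepsilon+\varepsilon^{-1}\sum_t\kappa(h,t,n),
$$
by Lemma 1(b). The limit superior of the last sum is at most $|S|\,\kappa(h)$.

Average over the finitely many records and apply (7) and (9). The limit superior of the expected average payoff in the whole game is at most
$$
\mathbb E\operatorname{Vex}u(\pi_r)+M_1\delta+M\varepsilon
\ \le\ \operatorname{Cav}\operatorname{Vex}u(\pi)+M_1\delta+M\varepsilon,
$$
because $h_r$ is a 1-splitting. Choosing first $\delta$ and then $\varepsilon$ small completes the proof. ∎
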